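\documentclass{ws-jnmp}

\begin{document}

\markboth{Recursive Generation of Polynomial Isochronous Hamiltonians}
{Recursive Generation of Polynomial Isochronous Hamiltonians}

\title{RECURSIVE GENERATION OF POLYNOMIAL HAMILTONIANS WITH ISOCHRONOUS
CENTRES OF INCOMMENSURABLE PERIODS}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
We give a substitution which produces a polynomial isochronous Hamiltonian from
a collective coordinate whose Poisson bracket need not be constant. Combined
with a three-term recursion, it yields for every $n$ a real polynomial
Hamiltonian with one degree of freedom having $n$ isochronous centres of
pairwise incommensurable periods. For $n\geq2$ these Hamiltonians are not of the
$\Omega$-modified form, and none of these centres can be linearized
algebraically.
\end{abstract}

A system is called isochronous when an open set of its phase space is filled
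with periodic orbits of one and the same period \cite{Calogero}. Calogero and
Leyvraz \cite{CL} obtained such systems from a Hamiltonian $H$ and a collective
coordinate $Q$ with $\{H,Q\}=1$, by forming the $\Omega$-modified Hamiltonian
$\frac12(H^2+\Omega^2Q^2)$. Chandrasekar, Durga Devi and Lakshmanan \cite{CDL}
found $Q$ by a quadrature and iterated the modification, which gives a hierarchy
$\frac12[(H_{(i)}-a_{(i)})^2+\Omega_{(i)}^2Q_{(i)}^2]$. Nonsingular systems with
$N$ degrees of freedom were later constructed in \cite{DGCL}. The hierarchy of
\cite{CDL} has two limitations. Its members contain nested inverse tangents, so
that a branch must be chosen at every step, and each member has only one
frequency, the last $\Omega_{(i)}$ introduced.

In a parallel development, isochronous centres have been sought among
polynomial Hamiltonians \cite{Gavrilov,Sabatini,CMV}. There the basic examples
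are sums of the squares of two polynomials with constant Jacobian
\cite{Sabatini}. Cima, Ma\~nosas and Villadelprat \cite{CMV} found further
examples, quadratic in one variable, in which the two functions are algebraic.
These too are $\Omega$-modified Hamiltonians. Very recently Dong and Yang
\cite{DY} proved that the period of any polynomial isochronous centre is a
rational combination of residue sums at infinity, and that its energy level has
a pair of complex conjugate factors. These necessary conditions do not decide
whether two centres of one Hamiltonian can have unrelated periods. We know of no
earlier polynomial Hamiltonian with one degree of freedom whose isochronous
centres have different periods.

In this note we remove both limitations. First we show that the bracket of the
collective coordinate may be a polynomial in one variable instead of a constant,
and that an explicit substitution then gives a polynomial isochronous
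Hamiltonian. Next we set up a recursion whose $n$th member has $n$ isochronous
centres. Their periods are known in closed form and can be made pairwise
incommensurable. Hamilton's equations are $\dot q=H_p$, $\dot p=-H_q$, and for
functions of two auxiliary variables $u,v$ we write $[F,G]=F_uG_v-F_vG_u$. The
substitution is the content of our first theorem.

\newtheorem{thm}{Theorem}
\begin{thm}
Let $K(u,v)$ and $b(u)$ be real polynomials, with $K$ even in $v$. Let $(u_0,0)$
be a nondegenerate minimum of $K$ such that $u_0b(u_0)\neq0$. Then the polynomial
\begin{eqnarray}
H(p,q)=K(u,v),\qquad u=qp^3,\qquad v=qp^2-q^2p^6\,b(qp^3),\label{sub}
\end{eqnarray}
has a nondegenerate centre at $p_0=1/(u_0b(u_0))$, $q_0=u_0^4b(u_0)^3$. The
nearby orbit of energy $h$ has the minimal period
\begin{eqnarray}
T(h)=\bigg|\oint_{\gamma_h}b(u)\,d\tau\bigg|,\label{period}
\end{eqnarray}
where $\gamma_h$ is the small oval $K=h$ around $(u_0,0)$, parametrized by
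$du/d\tau=-K_v$, $dv/d\tau=K_u$.

Suppose further that on a punctured neighbourhood of $(u_0,0)$ there is a smooth
function $\Theta$, multivalued but with single valued differential, such that
\begin{eqnarray}
[K,\Theta]=b(u).\label{coll}
\end{eqnarray}
Then the centre is isochronous, and its period is the absolute value of the
increment of $\Theta$ around $(u_0,0)$.
\end{thm}

\begin{proof}
By (\ref{sub}) we have $v+u^2b(u)=qp^2$. Hence the map $(p,q)\mapsto(u,v)$ is a
diffeomorphism from the set $pq\neq0$ onto the set $u\,(v+u^2b(u))\neq0$, with
inverse
\begin{eqnarray}
p=\frac{u}{v+u^2b(u)},\qquad q=\frac{(v+u^2b(u))^3}{u^2}.\label{inv}
\end{eqnarray}
It takes $(p_0,q_0)$ to $(u_0,0)$, so $(p_0,q_0)$ is a nondegenerate minimum of
$H$. The term $u^2b(u)$ does not contribute to the Jacobian, and therefore
\begin{eqnarray}
\frac{\partial(u,v)}{\partial(p,q)}=3qp^2\cdot p^2-p^3\cdot2qp=qp^4
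=\frac{1}{\varrho},\qquad \varrho=b(u)+\frac{v}{u^2}.\nonumber
\end{eqnarray}
Every function $F(u,v)$ thus evolves according to
$\dot F=H_pF_q-H_qF_p=[K,F]/\varrho$. In particular $\dot u=-K_v/\varrho$ and
$\dot v=K_u/\varrho$. Since $\varrho\neq0$ near $(u_0,0)$, the point $(u,v)$ runs
along $\gamma_h$, with
\begin{eqnarray}
dt=\Big(b(u)+\frac{v}{u^2}\Big)\,d\tau.\label{time}
\end{eqnarray}
The reflection $v\mapsto-v$ preserves both $\gamma_h$ and the measure $d\tau$ on
it, which is arc length divided by $|\nabla K|$. It changes the sign of $v/u^2$,
so this term integrates to zero, and (\ref{period}) follows. Under condition
(\ref{coll}) we have $d\Theta/d\tau=b(u)$, so that
$T(h)=|\oint_{\gamma_h}d\Theta|$. This does not depend on $h$, because $d\Theta$
is closed.
\end{proof}

That an odd term can be added to the time without changing the period is the
idea behind Urabe's isochronous potentials \cite{Urabe}. Here the term $v/u^2$
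is chosen so that the area form $\varrho\,du\wedge dv$ has canonical coordinates
in which $u$ and $v$ are polynomials, whatever $b$ may be. The function $\Theta$
serves as the collective coordinate, but it does not appear in $H$. Its
multivaluedness is therefore harmless.

\subsubsection*{Example:1}

Take the seed $K_{(0)}=\frac12v^2+V(u)$, with $V$ any nonconstant polynomial.
Since $[K_{(0)},v]=V'(u)$, no quadrature is needed, and we put
\begin{eqnarray}
K=\frac12\big[(K_{(0)}-a)^2+\Omega^2v^2\big],\qquad
\Theta=\frac1\Omega\arg\,(K_{(0)}-a+i\Omega v),\nonumber
\end{eqnarray}
with constants $a$ and $\Omega>0$. Then $[K,\Theta]=[K_{(0)},v]=V'(u)$. By
Theorem 1 with $b=V'$, every nonzero simple real root of $V(u)=a$ gives an
isochronous centre of period $2\pi/\Omega$. The step can be repeated with the new
potential $K(u,0)=\frac12(V-a)^2$ and with new values of $a$ and $\Omega$. For
these seeds we thus have a counterpart of the hierarchy of \cite{CDL} in which
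every member is a polynomial.

An even simpler choice is $K=\frac12[(u-1)^2+v^2]$, $\Theta=\arg(u-1+iv)$, $b=1$,
for which
\begin{eqnarray}
H=\frac12\big[(qp^3-1)^2+(qp^2-q^2p^6)^2\big].\nonumber
\end{eqnarray}
For $0<A\leq1/3$ its solutions are given by (\ref{inv}) together with
\begin{eqnarray}
u=1+A\cos\tau,\qquad v=A\sin\tau,\qquad
t-t_0=\tau+\frac{1}{1+A\cos\tau},\nonumber
\end{eqnarray}
and they all have period $2\pi$.

Each of the above systems still has a single frequency. To obtain several, we fix
a real parameter $\theta$, put $E=1+u^2$, and generate two sequences of
polynomials by
\begin{eqnarray}
&&D_{n+1}=2D_1D_n-E^2D_{n-1},\qquad D_0=1,\quad D_1=1+u^2+2v^2,\nonumber\\
&&R_{n+1}=2R_1R_n-E^2R_{n-1},\qquad R_0=1,\quad
R_1=(1-u^2)\cos2\theta+2u\sin2\theta.\label{rec}
\end{eqnarray}
From these we form
\begin{eqnarray}
K_n=D_n-R_n,\qquad
b_n(u)=2n^2\,{\rm Im}\big[e^{2in\theta}(1-iu)^{2n-2}\big],\qquad
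n=1,2,\ldots.\label{Kb}
\end{eqnarray}
The first member, $K_1=2[v^2+(u\cos\theta-\sin\theta)^2]$, is a harmonic
oscillator. The polynomials $b_n/n^2$ obey the same recursion as the $R_n$. Our
main result is the following.

\begin{thm}
Let $n\geq1$ and $\theta_j=\theta+j\pi/n$, and suppose that $\sin2\theta_j\neq0$
for $j=0,\ldots,n-1$. Then the real polynomial Hamiltonian
\begin{eqnarray}
H_{(n)}(p,q)=K_n\big(qp^3,\;qp^2-q^2p^6\,b_n(qp^3)\big),\label{Hn}
\end{eqnarray}
of degree at most $16n^2$, has exactly $n$ isolated real equilibria. All of them
are nondegenerate isochronous centres, and their periods are
\begin{eqnarray}
T_j=2\pi\,|\sin\theta_j|,\qquad j=0,\ldots,n-1.\label{Tj}
\end{eqnarray}
\end{thm}

\begin{proof}
The degree bound holds because $K_n$ has degree $2n$ and both of its arguments in
(\ref{Hn}) have degree at most $8n$.

We begin by factorizing $K_n$. Define $\psi\in(-\pi/2,\pi/2)$ and $\chi$ by
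$1+iu=\sqrt E\,e^{i\psi}$ and $v=\sqrt E\,\sinh\chi$. Then $D_1=E\cosh2\chi$ and
$R_1=E\cos2(\psi-\theta)$. Since (\ref{rec}) is a rescaled Chebyshev recursion,
\begin{eqnarray}
D_n=E^n\cosh2n\chi,\qquad R_n=E^n\cos2n(\psi-\theta).\label{closed}
\end{eqnarray}
Put $w_j=u\cos\theta_j-\sin\theta_j=\sqrt E\,\sin(\psi-\theta_j)$, so that
$\cosh2\chi-\cos2(\psi-\theta_j)=2(v^2+w_j^2)/E$. The classical identity
$\cosh nx-\cos ny=2^{n-1}\prod_{j=0}^{n-1}[\cosh x-\cos(y-2\pi j/n)]$ now gives
\begin{eqnarray}
K_n=2^{2n-1}\prod_{j=0}^{n-1}(v^2+w_j^2).\label{prod}
\end{eqnarray}

As the collective coordinate we take
\begin{eqnarray}
\Theta_n=\sum_{j=0}^{n-1}\sin\theta_j\;\varphi_j,\qquad
\varphi_j=\arg(w_j+iv),\label{Theta}
\end{eqnarray}
and we claim that
\begin{eqnarray}
[K_n,\Theta_n]=b_n(u).\label{key}
\end{eqnarray}
Write $f_j=v^2+w_j^2$ and $K_n=f_jG_j$. We have
$f_j\,d\varphi_j=w_j\,dv-v\,dw_j$ and $[f_j,\varphi_j]=2\cos\theta_j$. Therefore
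$[K_n,\varphi_j]=2G_j\cos\theta_j+f_j[G_j,\varphi_j]$ is a polynomial, and so is
$[K_n,\Theta_n]$. For $n=1$ this formula gives $[K_1,\Theta_1]=2\sin2\theta=b_1$.
For $n\geq2$ it is enough to show that $[K_n,\Theta_n]$ tends to $b_n(u)$ as
$v\to+\infty$ with $u$ fixed, since a polynomial in $v$ with a finite limit is
constant. (Arguments of this kind are familiar from the dispersionless string
equation \cite{Krichever}.)

For $v>0$, the imaginary part of the series for $\log[(1+y)/(1-y)]$ at
$y=e^{-\chi+i(\psi-\theta_j)}$ gives
\begin{eqnarray}
\varphi_j=\frac\pi2-\tan^{-1}\frac{\sin(\psi-\theta_j)}{\sinh\chi}
=\frac\pi2-2\sum_{k=1,3,5,\ldots}\frac{e^{-k\chi}}{k}\,\sin k(\psi-\theta_j).
\nonumber
\end{eqnarray}
Hence $\Theta_n={\rm const}-\sum_{k\;{\rm odd}}e^{-k\chi}S_k/k$, where
\begin{eqnarray}
S_k=\sum_{j=0}^{n-1}\Big\{\cos\big(k\psi-(k+1)\theta_j\big)
-\cos\big(k\psi-(k-1)\theta_j\big)\Big\}.\nonumber
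\end{eqnarray}
For even $m$, the sum $\sum_je^{im\theta_j}$ equals $ne^{im\theta}$ if $2n$
divides $m$ and vanishes otherwise. So for odd $k<2n+1$ only two terms survive,
\begin{eqnarray}
S_1=-n\cos\psi,\qquad S_{2n-1}=n\cos\big((2n-1)\psi-2n\theta\big).\nonumber
\end{eqnarray}
We now use the variables $u$ and $X=\sqrt E\,e^{\chi}=v+\sqrt{v^2+E}$. Because
$\sqrt E\cos\psi=1$, we obtain
\begin{eqnarray}
&&\Theta_n={\rm const}+\frac nX-\frac{n}{2n-1}\,\frac{B(u)}{X^{2n-1}}
+O(X^{-2n-1}),\nonumber\\
&&K_n=\frac12X^{2n}-R_n(u)+\frac12E^{2n}X^{-2n},\nonumber
\end{eqnarray}
where $B(u)={\rm Re}[e^{-2in\theta}(1+iu)^{2n-1}]$. The remainder is a power
series in $1/X$ with coefficients polynomial in $u$. It converges locally
uniformly for $X>\sqrt E$ and may be differentiated term by term. The essential
point is that the term $n/X$ does not involve $u$. In the variables $(u,X)$ we
therefore have
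\begin{eqnarray}
&&\partial_uK_n=O(1),\qquad
\partial_XK_n=nX^{2n-1}+O(X^{-2n-1}),\nonumber\\
&&\partial_X\Theta_n=O(X^{-2}),\qquad
\partial_u\Theta_n=-\frac{n}{2n-1}\,\frac{B'(u)}{X^{2n-1}}+O(X^{-2n-1}).\nonumber
\end{eqnarray}
Since $\partial X/\partial v\to2$, it follows that
\begin{eqnarray}
[K_n,\Theta_n]=\big(\partial_uK_n\,\partial_X\Theta_n
-\partial_XK_n\,\partial_u\Theta_n\big)\frac{\partial X}{\partial v}
\;\longrightarrow\;\frac{2n^2}{2n-1}\,B'(u)=b_n(u).\nonumber
\end{eqnarray}
This proves (\ref{key}).

Next consider the points $(u_j,0)$ with $u_j=\tan\theta_j$. By hypothesis each
$u_j$ is finite and nonzero. We have
$w_k(u_j)=\sin(\theta_j-\theta_k)/\cos\theta_j$, which vanishes only for $k=j$.
So these $n$ points are distinct, and by (\ref{prod}) they are nondegenerate
minima of $K_n$. From $1-iu_j=e^{-i\theta_j}/\cos\theta_j$ and
$e^{2in\theta}=e^{2in\theta_j}$ we get
\begin{eqnarray}
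b_n(u_j)=\frac{2n^2\sin2\theta_j}{\cos^{2n-2}\theta_j}\neq0.\nonumber
\end{eqnarray}
Around $(u_j,0)$ the angle $\varphi_j$ changes by $\pm2\pi$, while the other
angles return to their initial values. Theorem 1 therefore gives $n$ isochronous
centres with the periods (\ref{Tj}).

It remains to exclude other isolated equilibria. An equilibrium with $pq\neq0$
corresponds to a critical point of $K_n$ with $v+u^2b_n(u)\neq0$. By
(\ref{prod}), $\partial K_n/\partial v$ vanishes only for $v=0$. At a critical
point $(u,0)$ other than the $(u_j,0)$ the differential $d\Theta_n$ is regular,
so (\ref{key}) forces $b_n(u)=0$, and such a point is excluded. The line $p=0$
consists of equilibria, because $u$ and $v$ are divisible by $p^2$. On the line
$q=0$ we have $\partial H_{(n)}/\partial p=0$ and
$\partial H_{(n)}/\partial q=p^3\,\partial_uK_n(0,0)$. So either every point of
this line is an equilibrium or only the origin is. Neither line contains an
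isolated equilibrium.
\end{proof}

If $\theta/\pi$ is irrational, Theorem 2 applies for all $n$, and each step of
(\ref{rec}) adds one isochronous centre. Different members of the hierarchy are
not equivalent even under a homeomorphism of the plane mapping orbits to orbits,
since they have different numbers of isolated equilibria. From (\ref{closed}) we
also obtain the doubling rule
\begin{eqnarray}
K_{2n}=2K_n(K_n+2R_n),\qquad R_{2n}=2R_n^2-E^{2n}.\nonumber
\end{eqnarray}
By (\ref{Tj}), this step keeps the $n$ periods already present and adds $n$ more.
The next theorem shows that the periods are independent, and that this places the
hierarchy outside the constructions of \cite{CL,CDL}.

\begin{thm}
Let $n\geq2$.

(i) If $e^{2i\theta}$ is transcendental, for instance if $\theta=1$, then Theorem
2 applies and $T_0,\ldots,T_{n-1}$ are pairwise incommensurable. If in addition
$n$ is a power of $2$, they are linearly independent over the rationals.

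Whenever Theorem 2 applies and the periods are pairwise incommensurable, the
following also hold.

(ii) On no open set containing two of the centres can $H_{(n)}$ be written as
$\frac12(F^2+\Omega^2G^2)+{\rm const}$ with smooth $F,G$, $\{F,G\}=1$ and a
constant $\Omega>0$.

(iii) None of the centres can be linearized by an analytic change of variables,
canonical or not, whose components are algebraic functions of $p$ and $q$.
\end{thm}

\begin{proof}
(i) The number $e^{2i}$ is transcendental by the Hermite--Lindemann theorem. If
$e^{2i\theta}$ is transcendental it is not a root of unity, so
$\sin2\theta_j\neq0$. Suppose that $\sum_jm_j\sin\theta_j=0$ with integers $m_j$,
and put $\zeta=e^{i\pi/n}$, $\alpha=\sum_jm_j\zeta^j$. Then $e^{i\theta}\alpha$
is real, that is, $e^{2i\theta}\alpha=\bar\alpha$. As $\alpha$ is algebraic, it
must be zero. This cannot happen with exactly one or two nonzero $m_j$, because
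$\zeta^{j-k}$ is not real for $0<|j-k|<n$. If $n$ is a power of $2$, the minimal
polynomial of $\zeta$ is $x^n+1$, and so all the $m_j$ vanish.

(ii) The functions $F,G$ would be canonical coordinates near each of the two
centres, and in these coordinates the system is a harmonic oscillator. Both
centres would have period $2\pi/\Omega$, which is false.

(iii) Such a change of variables would provide a nonzero analytic germ $f$,
algebraic over the field of complex rational functions of $p,q$, with
$\dot f=i\omega f$ for some real $\omega\neq0$. Let
$f^d+\sum_{k<d}c_kf^k=0$ be its minimal equation, in which $c_0\neq0$. We
differentiate this equation along the flow and subtract $i\omega d$ times the
equation itself. The result is
\begin{eqnarray}
\sum_{k<d}\big(\dot c_k-i\omega(d-k)c_k\big)f^k=0.\nonumber
\end{eqnarray}
By minimality $\dot c_0=i\omega d\,c_0$. This is an identity between rational
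functions, so it holds near every centre. Write $c_0=N/M$ with polynomials $N,M$,
and start a closed orbit around the $j$th centre at a point where $NM\neq0$.
Along this orbit
\begin{eqnarray}
N(t)M(0)=e^{i\omega dt}N(0)M(t)\nonumber
\end{eqnarray}
for small $t$, and hence for all $t$ by analyticity. Setting $t=T_j$ gives
$e^{i\omega dT_j}=1$. All the $T_j$ are then integer multiples of
$2\pi/(\omega d)$, which is a contradiction.
\end{proof}

Near one centre alone, a representation as in (ii) with analytic $F$ and $G$ does
exist, by the normal form of Ma\~nosas and Villadelprat \cite{MV}. Part (iii)
shows that $F$ and $G$ cannot both be algebraic, in contrast with the polynomial
examples recalled at the beginning. The case $n=2$ can be written out in full.

\subsubsection*{Example:2}

For $n=2$ and $0<\theta<\pi/2$, equations (\ref{Kb}) and (\ref{prod}) give
\begin{eqnarray}
&&K_2=8\big[v^2+(u\cos\theta-\sin\theta)^2\big]
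\big[v^2+(u\sin\theta+\cos\theta)^2\big],\nonumber\\
&&b_2=8\big[(1-u^2)\sin4\theta-2u\cos4\theta\big].\nonumber
\end{eqnarray}
The two centres of $\Omega H_{(2)}$ have the periods $(2\pi/\Omega)\sin\theta$
and $(2\pi/\Omega)\cos\theta$. Any two positive numbers $T$ and $T'$ can
therefore be prescribed as periods, by taking $\tan\theta=T/T'$ and
$\Omega=2\pi/\sqrt{T^2+T'^2}$.

The value $\theta=\pi/8$ leads to a Hamiltonian with integer coefficients,
\begin{eqnarray}
&&H_{(2)}=8v^4+8(1+u^2)v^2+(u^2+2u-1)^2,\nonumber\\
&&u=qp^3,\qquad v=qp^2-8q^2p^6(1-q^2p^6).\nonumber
\end{eqnarray}
Its centres lie at $v=0$, $u=-1\pm\sqrt2$. Their periods are $2\pi\sin(\pi/8)$
and $2\pi\cos(\pi/8)$, whose ratio $\sqrt2-1$ is irrational. These values are
easily checked for small oscillations. At either centre $b_2=8(1-u^2)=16u$, and
the Hessian of $K_2$ is diagonal with entries $16$ and $16(1+u^2)$. So
(\ref{period}) tends to $2\pi|u|/\sqrt{1+u^2}$, in agreement with (\ref{Tj}).
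Parts (ii) and (iii) of Theorem 3 apply to this system.

In summary, the substitution (\ref{sub}) allows the collective coordinate to have
a nonconstant bracket and keeps the Hamiltonian polynomial. With the recursion
(\ref{rec}) it generates Hamiltonians with one degree of freedom having any
number of isochronous centres of pairwise incommensurable periods. As in
\cite{CDL}, isochrony is obtained on open regions and not on the whole plane, and
our systems also have the line of equilibria $p=0$. Two periods can be prescribed
exactly. Any finite set of periods can be approximated arbitrarily well by
periods of $\Omega H_{(n)}$, since the numbers (\ref{Tj}) become dense in
$[0,2\pi]$ as $n$ grows. Whether three or more arbitrary periods can be realized
exactly is left open.

\end{document}
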